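# A short proof of the Poór–Shelah theorem on Kurepa spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poór and Shelah characterized the sets of cardinals that can be forced to be the set of branch cardinalities of Kurepa trees. We give a short proof of their theorem, including the control of $2^{\omega_1}$. The main point is that every branch of an $\omega_1$-tree in the extension depends on only finitely many generic branches. We prove this by Silver's perfect tree argument. The relevant forcing is not σ-closed, but the generic branches themselves supply the lower bounds that the argument needs.

## 1. Introduction

An *$\omega_1$-tree* is a tree of height $\omega_1$ with countable levels. By a *branch* we always mean a cofinal branch. We write $[T]$ for the set of branches of $T$, and $b(\alpha)$ for the node of a branch $b$ on level $\alpha$. An $\omega_1$-tree $T$ is *Kurepa* if $|[T]|\ge\omega_2$. The *Kurepa spectrum* is
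$$\mathrm{Sp}=\{\,|[T]| : T\text{ is a Kurepa tree}\,\}.$$
It is closed under suprema of nonempty subsets of size at most $\omega_1$ (see [6, 7]).

### Previous results

From an inaccessible cardinal, Silver [8] forced $\mathrm{Sp}=\emptyset$, and Jin and Shelah [2] forced $\mathrm{Sp}=\{\omega_3\}$ with $2^{\omega_1}=\omega_4$. Poór [6] realized suitably closed sets under the extra assumption that they contain the successor of each member of small cofinality. Poór and Shelah removed that assumption. The following is their main theorem in its strong form [7, Theorems 3.1 and 3.4].

**Theorem.** *Let $\kappa$ be a cardinal. Let $S$ be a set of cardinals $\ge\kappa$ such that $\sup C\in S$ for every nonempty $C\subseteq S$ with $|C|<\kappa$. Assume one of the following.*

- *Case 1: CH holds, $2^{\omega_1}=\omega_2$, and $\kappa=\omega_2\in S$.*
- *Case 2: $\kappa$ is inaccessible.*

*Let $\lambda\ge\kappa$ be an upper bound of $S$ with $\lambda^{<\kappa}=\lambda$. Then some σ-closed, $\kappa$-cc poset forces*
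$$\mathrm{Sp}=S,\qquad \omega_2=\kappa,\qquad 2^{\omega_1}=\lambda .$$
*In particular, only the cardinals in $(\omega_1,\kappa)$ are collapsed.*

Such a $\lambda$ always exists. In [7], CH is also assumed in Case 2; we do not need it there.

### What is new

The contribution of this paper is the proof. We use essentially the model of [7] and the same plan, which is to add a generic tree with $\theta$ branches for each $\theta\in S$ and to establish two facts about an arbitrary $\omega_1$-tree $T$ in the extension.

1. **Over a small submodel containing $T$, each branch of $T$ depends on finitely many generic branches.** This is the difficult step. Countably many would not suffice for the counting, since for example $\aleph_\omega^{\,\omega}>\aleph_\omega$. The only earlier proof I know is [7, Lemma 3.26 and Claim 3.27]. It builds a master condition from two nested elementary submodels, a doubly indexed array of conditions, and two auxiliary sequences. Our Lemma 1 replaces that construction by a single binary splitting recursion, in which each condition carries a finite *guide*. It uses no elementary submodels or preservation theorems, and it handles the σ-closed factors at the same time.

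2. **If a branch of $T$ needs a branch of the tree added for $\theta$, then $T$ has at least $\theta$ branches.** In [7, Lemma 3.29], this is proved by copying a name to many disjoint blocks of coordinates. Our Lemma 2 changes one coordinate in a minimal finite support.

We also write conditions as plain 0–1 matrices, which makes the routine facts about the forcing quick to check.

The splitting recursion is modelled on Silver's [8]. The forcing for adding one Kurepa tree is a form of Stewart's (see [1]), and binary trees of conditions have been used with it before, for example in [5]. Its factorization into "first the tree, then further branches" is as in [6, 7], following an idea of Kunen [3].

We assume only textbook forcing [4]: the product lemma, two-step iterations, nice names, and the Δ-system lemma. Stronger conditions are smaller.

## 2. Branches added by a product of trees

In this section $W$ is a transitive model of ZFC containing:

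- an $\omega_1$-tree $T$;
- a σ-closed poset $R$;
- a family $\langle K_i:i\in I\rangle$ of nonempty downward closed subtrees of ${}^{<\omega_1}2$, in which every node has extensions of all greater countable lengths.

In $W$, let $Q$ be the countable support product of the $K_i$. Its conditions are the countable partial functions $q$ on $I$ with $q(i)\in K_i$. We put $q'\le q$ if $q'(i)$ is defined and extends $q(i)$ for all $i\in\operatorname{dom}q$. For $F\subseteq I$ let $Q_F=\{q\in Q:\operatorname{dom}q\subseteq F\}$.

Let $W'$ be a generic extension of $W$ by $Q\times R$, and let $\eta_i\in{}^{\omega_1}2$ be the generic branch of $K_i$. For finite $F\subseteq I$, and for $i\in I$ and $t\in K_i$, put
$$W_F=W[\langle\eta_j:j\in F\rangle],\qquad J(i,t)=\{j\in I: K_j=K_i\text{ and }t\subset\eta_j\}.$$
We assume:

**(a)** Every $\omega$-sequence of elements of $W$ that lies in $W'$ lies in $W$.

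**(b)** Every set $J(i,t)$ is infinite.

**Lemma 1.** *Every branch of $T$ in $W'$ lies in $W_F$ for some finite $F\subseteq I$.*

*Proof.* Otherwise some $p_\emptyset\in Q\times R$ forces that some name $\dot b$ is a branch of $T$ lying in no extension of $W$ by finitely many of the generic branches. We work in $W'$, using the forcing relation of $W$. The conditions we build need not belong to the generic filter. For $p=(q,r)$, write $\operatorname{dom}p$ and $p(i)$ for $\operatorname{dom}q$ and $q(i)$.

A *guide* for $p$ is an injection $h$ from a finite subset of $\operatorname{dom}p$ into $I$ such that
$$h(i)\in J(i,p(i))\quad\text{for all }i\in\operatorname{dom}h .$$
Think of $h$ as a promise that coordinate $i$ will keep following the branch $\eta_{h(i)}$. By (b), a guide for $p$ can be extended to any larger finite subset of $\operatorname{dom}p$.

*Claim. If $h$ is a guide for $p\le p_\emptyset$, then $p$ has two extensions, both guided by $h$, that force different values for some $\dot b(\alpha)$.*

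Let $F=\operatorname{dom}h$. Factor $Q\times R$ as $Q_F\times Q'$, and write $p=(a,p')$ accordingly. Since $h$ is injective and $K_{h(i)}=K_i$, the filter
$$g=\{c\in Q_F: c(i)\subset\eta_{h(i)}\text{ for all }i\in\operatorname{dom}c\}$$
is $Q_F$-generic over $W$, and it contains $a$. By the product lemma and the choice of $p_\emptyset$, the condition $p'$ forces over $W[g]$ that $\dot b$ is a branch of $T$ outside $W[g]$. Hence there are $p'_0,p'_1\le p'$ that force, over $W[g]$, different values for some $\dot b(\alpha)$. Some $c\le a$ in $g$ forces both of these facts. Then $(c,p'_0)$ and $(c,p'_1)$ prove the claim.

We now define conditions $p_s$ with guides $h_s$, for $s\in{}^{<\omega}2$, starting from $p_\emptyset$ and $h_\emptyset=\emptyset$. Whenever $p_s$ is chosen, list its domain in order type at most $\omega$. Suppose that $p_s$ and $h_s$ are given and $s$ has length $n$.

- By the claim, choose $\alpha_s<\omega_1$ and $p_{s0},p_{s1}\le p_s$, both guided by $h_s$, that force different values for $\dot b(\alpha_s)$.
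- For $e=0,1$, extend $h_s$ to a guide $h_{se}$ for $p_{se}$ whose domain contains the first $n$ elements (all, if there are fewer) of $\operatorname{dom}p_{s\restriction k}$ for each $k\le n$.

By (a), $W$ and $W'$ have the same $\omega_1$. Choose $\delta<\omega_1$ above all the $\alpha_s$ and above the lengths of all the nodes $p_s(i)$.

Fix $z\in{}^{\omega}2$. The function $h_z=\bigcup_n h_{z\restriction n}$ has domain $\bigcup_n\operatorname{dom}p_{z\restriction n}$. For $i$ in this domain, put
$$q_z(i)=\eta_{h_z(i)}\restriction\delta\ \in K_i .$$
The nodes $p_{z\restriction n}(i)$ increase with $n$ and lie on $\eta_{h_z(i)}$ for all large $n$, so $q_z(i)$ extends all of them. By (a), $q_z\in Q$. By (a) again, the $R$-coordinates of the $p_{z\restriction n}$ form a sequence in $W$, so they have a lower bound $r_z$. Thus $(q_z,r_z)\le p_{z\restriction n}$ for all $n$. Extend $(q_z,r_z)$ to a condition forcing a value $t_z$ for $\dot b(\delta)$.

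If $z\ne z'$ and $s$ is their longest common initial segment, then $t_z$ and $t_{z'}$ have different predecessors on level $\alpha_s$. So level $\delta$ of $T$ is uncountable, a contradiction. ∎

**Lemma 2.** *Let $b$ be a branch of $T$, let $F$ be a minimal finite set with $b\in W_F$, and let $i\in F$. Then in $W'$ we have $|[T]|\ge|J(i,t)|$ for some $t\in K_i$.*

*Proof.* Let $M=W_{F\setminus\{i\}}$, so that $b\in M[\eta_i]\setminus M$. Take a $K_i$-name $\dot c\in M$ for $b$, and a node $t\subset\eta_i$ forcing that $\dot c$ is a branch of $T$ outside $M$. For each $j\in J(i,t)\setminus F$, the branch $\eta_j$ is $K_i$-generic over $M$ and passes through $t$. So $\dot c[\eta_j]$ is a branch of $T$ outside $M$.

These branches are distinct, by the usual mutual genericity argument. If $j\ne k$, then $(\eta_j,\eta_k)$ is generic over $M$ for $K_i\times K_i$. If $\dot c[\eta_j]=\dot c[\eta_k]$, then some $(u,v)$ with $t\subseteq u\subset\eta_j$ and $t\subseteq v\subset\eta_k$ forces this equality. But then $u$ decides every $\dot c(\alpha)$, which puts $\dot c[\eta_j]$ in $M$.

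Since $J(i,t)$ is infinite and $F$ is finite, the lemma follows. ∎

## 3. The forcing

Fix $\kappa$, $S$ and $\lambda$ in the ground model $V$ as in the Theorem. In both cases $\kappa\ge\omega_2$ is regular, and every cardinal $\nu<\kappa$ satisfies $\nu^\omega<\kappa$ and $2^\nu\le\kappa$.

For an uncountable set $U$, let $\mathbb K(U)$ consist of all functions $p:u\to{}^{\alpha}2$, where $u\subseteq U$ is countable and $\alpha<\omega_1$. We call the values of $p$ its *rows*. The empty function is the largest condition. For $p\neq\emptyset$, put $q\le p$ if

- $\operatorname{dom}q\supseteq\operatorname{dom}p$, and $q(\xi)\supseteq p(\xi)$ for all $\xi\in\operatorname{dom}p$; and
- every row of $q$ extends a row of $p$.

Thus we may extend a condition by lengthening its rows arbitrarily to a common length, or by copying rows to countably many new indices. The row-by-row union of a decreasing $\omega$-sequence is a lower bound for it, so $\mathbb K(U)$ is σ-closed.

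Let $P$ be the countable support product of the posets $\mathbb K(\theta)$, for $\theta\in S$, and the following *auxiliary factors*, each ordered by end-extension:

- ${}^{<\omega_1}\gamma$, for $\omega_1\le\gamma<\kappa$;
- $\lambda$ copies of ${}^{<\omega_1}2$.

**Lemma 3.** *$P$ is σ-closed and $\kappa$-cc, and it forces $\omega_2=\kappa$ and $2^{\omega_1}=\lambda$.*

*Proof.* Each factor is σ-closed, so $P$ is. Code $p\in P$ by the countable partial function that records:

- at $(\theta,\xi)$, the row $p(\theta)(\xi)$, if it is defined;
- at $\theta$, the set of rows of $p(\theta)$, if it is nonempty;
- at each auxiliary factor in the support of $p$, the entry of $p$ there.

If two codes agree on their common domain, then the coordinatewise union of the two conditions extends both. Given $\kappa$ conditions, the Δ-system lemma yields $\kappa$ of them whose codes have domains forming a Δ-system. The root is countable, and each of its points has fewer than $\kappa$ possible values. So there are fewer than $\kappa$ possible restrictions to the root, and two of the conditions are compatible.

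Hence $\omega_1$ and all cardinals $\ge\kappa$ are preserved. The auxiliary factors force $\omega_2=\kappa$ and $2^{\omega_1}\ge\lambda$. Since $|P|=\lambda$, there are at most $(\lambda^{<\kappa})^{\omega_1}=\lambda$ nice names for subsets of $\omega_1$. ∎

Let $G$ be $P$-generic over $V$. For $\theta\in S$ and $\xi<\theta$, let $\eta_{\theta,\xi}$ be the union of the rows $p(\theta)(\xi)$ for $p\in G$. Since rows can be copied and lengthened freely, the $\eta_{\theta,\xi}$, for $\xi<\theta$, are distinct elements of ${}^{\omega_1}2$. Let
$$K_\theta=\{\eta_{\theta,\xi}\restriction\alpha:\xi<\theta,\ \alpha<\omega_1\}.$$
This tree has two further properties.

**(K1)** *If $p\in G$ and $p(\theta)\ne\emptyset$ has rows of length $\alpha$, then the nodes of $K_\theta$ of length at most $\alpha$ are exactly the initial segments of these rows.*

This is immediate from the ordering. In particular, $K_\theta$ is an $\omega_1$-tree with at least $\theta$ branches.

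**(K2)** *Every $t\in K_\theta$ lies on $\eta_{\theta,\xi}$ for $\theta$ many $\xi$.*

To see this, partition $\theta$ in $V$ into $\theta$ uncountable pieces. A row extending $t$ can always be copied to a new index in any given piece. By genericity, each piece contains some $\xi$ with $t\subset\eta_{\theta,\xi}$.

### Factoring over a small part

Suppose we choose, in $V$:

- a set $C\subseteq S$ with $|C|<\kappa$;
- sets $U_\theta\subseteq\theta$ with $\omega_1\le|U_\theta|<\kappa$, for $\theta\in C$;
- fewer than $\kappa$ auxiliary factors.

Let $P_0\subseteq P$ be the countable support product of the $\mathbb K(U_\theta)$, for $\theta\in C$, and the chosen auxiliary factors. We call $P_0$ a *small part based on $C$*. Note that $|P_0|<\kappa$.

Let $R$ be the countable support product of the $\mathbb K(\theta)$, for $\theta\in S\setminus C$, and the remaining auxiliary factors. Put
$$I=\{(\theta,\xi):\theta\in C,\ \xi\in\theta\setminus U_\theta\},\qquad K_{(\theta,\xi)}=K_\theta .$$

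**Lemma 4.** *The filter $G\cap P_0$ is $P_0$-generic, and $W=V[G\cap P_0]$ contains $\langle K_\theta:\theta\in C\rangle$. Moreover, $V[G]$ is a generic extension of $W$ by $Q\times R$, where $Q$ is the countable support product of $\langle K_i:i\in I\rangle$. The generic branch at $(\theta,\xi)\in I$ is $\eta_{\theta,\xi}$.*

*Proof.* For each $\theta\in C$, the poset $P_0$ adds the tree of initial segments of its rows at $\theta$, and (K1) holds for this tree too. Let $\dot Q$ be the $P_0$-name for the product over $I$ formed from these trees.

Let $D$ be the set of $p\in P$ such that, for each $\theta\in C$, every row of $p(\theta)$ occurs at some index in $U_\theta$. By copying rows, we see that $D$ is dense. Cut each $p\in D$ into three pieces: its restriction $p_0\in P_0$, the function $q$ listing its rows with indices in $I$, and its part $r\in R$. For $\theta\in C$, the conditions $p_0(\theta)$ and $p(\theta)$ have the same set of rows. It follows that $p\le p_0$, and that
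$$p\mapsto(p_0,(\check q,\check r))$$
is an order embedding of $D$ into $P_0*(\dot Q\times\check R)$.

Its range is dense. Given $(a,(\dot q,\dot r))$, use the σ-closure of $P_0$ to extend $a$ so that it decides $\dot q=\check q$ and $\dot r=\check r$. Extend $a$ further so that, for each $(\theta,\xi)\in\operatorname{dom}q$, the condition $a(\theta)$ is nonempty and its rows are at least as long as $q(\theta,\xi)$. By (K1), some row of $a(\theta)$ extends $q(\theta,\xi)$. Copy such a row to the index $\xi$. Doing this for all $(\theta,\xi)\in\operatorname{dom}q$ and adjoining $r$, we get a member of $D$ whose image extends the given condition.

So the image of $G\cap D$ generates a generic filter for the iteration, with the same extension $V[G]$. Its first coordinate is generated by $\{p_0:p\in G\cap D\}$, and so equals $G\cap P_0$. Since $G\cap D$ generates $G$, the trees and branches it yields are the $K_\theta$ and the $\eta_{\theta,\xi}$. ∎

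Section 2 therefore applies to this $W$, with $W'=V[G]$. Indeed, $P$ adds no $\omega$-sequences of ordinals, so (a) holds and $R$ remains σ-closed in $W$. Since $|U_\theta|<\kappa\le\theta$, property (K2) gives (b) in the stronger form
$$|J((\theta,\xi),t)|\ge\theta\qquad\text{for all }(\theta,\xi)\in I\text{ and }t\in K_\theta. \tag{$*$}$$

## 4. Proof of the Theorem

By Lemma 3, it remains to show that $\mathrm{Sp}=S$ in $V[G]$.

**Proof that $\mathrm{Sp}\subseteq S$.** In $V[G]$, let $T$ be a Kurepa tree and let $\mu=|[T]|$, so that $\mu\ge\kappa$. We may assume that the underlying set of $T$ is $\omega_1$. By the $\kappa$-cc, a nice name for its ordering involves fewer than $\kappa$ conditions. These all belong to some small part $P_0$, based on some set $C$. Hence $T\in W=V[G\cap P_0]$. The argument below applies to any small part with this property.

Let
$$C'=\{\theta\in C:\theta\le\mu\}.$$
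This is an initial segment of $C$, so it belongs to $V$. By Lemma 1, each branch of $T$ lies in $W_F$ for some finite $F\subseteq I$, which we take to be minimal. If $(\theta,\xi)\in F$, then $\mu\ge\theta$ by Lemma 2 and $(*)$. Therefore
$$[T]\subseteq\bigcup\{W_F: F\subseteq I'\text{ finite}\},\qquad\text{where } I'=\{(\theta,\xi)\in I:\theta\in C'\}.$$

Each $W_F$ is a generic extension of $V$ by $P_0*\dot Q_F$. The conditions $(a,\check q)$ are dense in this poset, and in $V$ there are at most $\nu=|P_0|\cdot2^{\omega}<\kappa$ of them. Counting nice names, we see that $W_F$ contains at most $(2^\nu)^V$ branches of $T$. This bound is at most $\kappa$, and in Case 2 it is less than $\kappa$.

If $C'=\emptyset$, then all branches of $T$ lie in $W_\emptyset$. Since $\mu\ge\kappa$, we must be in Case 1, and $\mu=\kappa\in S$.

If $C'\ne\emptyset$, let $\sigma=\sup C'$. Then $\sigma\in S$ by the hypothesis on $S$, and $\kappa\le\sigma\le\mu$. The set $I'$ has size $\sigma$, so it has $\sigma$ finite subsets. Thus $\mu\le\sigma\cdot\kappa=\sigma$, and
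$$\mu=\sup C'\in S. \tag{$**$}$$

**Proof that $S\subseteq\mathrm{Sp}$.** Let $\theta\in S$. Apply the same count to $T=K_\theta$, using a small part based on $C=\{\theta\}$. This is allowed because $K_\theta\in W$ by Lemma 4. Since $K_\theta$ has at least $\theta$ branches, we have $C'=\{\theta\}$. By $(**)$, it has exactly $\theta$ branches. ∎
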